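\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\pleq}{\preccurlyeq}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\im}{\mathrm{Im}}

\title{A Simpler $1$-Laplacian Solver for Well-Shaped Simplicial Complexes:\\
One Shift in Place of Two Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

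\begin{document}
\maketitle

\begin{abstract}
Ding and Zhang [ESA'2023] showed how to solve $1$-Laplacian systems to error $\eps$ in time
$O(nr+n^{4/3}r^{5/18}\log(n/\eps)+n^2r^{-2/3})$ on a well-shaped complex in $\R^3$ that has $n$
simplexes, a known $r$-hollowing, and arbitrary Betti numbers. We give a short proof of their
theorem. Adding a small multiple of the identity replaces their two singular solvers and two
projection operators by one graph Laplacian solve and one positive definite system on the edges.
The preconditioner for that system is analyzed by a single estimate on a triangulated sphere. The
proof lowers the exponent $5/18$ to $2/9$, and it does not use the diameter and width conditions of
a hollowing.
\end{abstract}

\section{Introduction}

The $1$-Laplacian of a simplicial complex with boundary operators $\partial_1,\partial_2$ and
diagonal weight matrices $W_0,W_2$ is
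\[
L=\partial_1^\top W_0\partial_1+\partial_2W_2\partial_2^\top .
\]
The two summands are the \emph{down-Laplacian} and the \emph{up-Laplacian}. The kernel of $L$
represents the first homology of the complex, and systems in $L$ are a basic tool for computing Hodge
decompositions \cite{Lim20}.

Systems in graph Laplacians take nearly-linear time \cite{KMP11}, whereas general $1$-Laplacian
systems are as hard as general sparse systems \cite{DKPZ22}. Cohen, Fasy, Miller, Nayyeri, Peng, and
Walkington \cite{CFMNPW14} obtained a nearly-linear time solver for complexes in $\R^3$ with a known
collapsing sequence. Black, Maxwell, Nayyeri, and Winkelman \cite{BMNW22} and Black and Nayyeri
\cite{BN22} extended it to subcomplexes, at a cost polynomial in the first Betti number. For
well-shaped meshes, Nested Dissection takes quadratic time \cite{LRT79,MT90}.\footnote{As in
\cite{KPSZ18,DZ23}, we multiply dense matrices in cubic time. With matrix multiplication exponent
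$\omega$, Nested Dissection takes time $O(n^{2\omega/3})$; see \cite{KPSZ18}. We do not use this.}

Ding and Zhang \cite{DZ23} went below quadratic time with no restriction on Betti numbers. They
assume an \emph{$r$-hollowing}, a division into regions of size $O(r)$ enclosed by small shells, and
build on the Incomplete Nested Dissection of Kyng, Peng, Schwieterman, and Zhang \cite{KPSZ18}. Their
solver combines four operators: a solver and a projection for each summand of $L$. The up-solver
eliminates edges and the up-projection eliminates triangles. Each has its own separators, its own
singular Schur complement, and its own spectral analysis. We show that the projections, the
elimination of triangles, and all the work with kernels can be removed.

\subsection{Our Results}

\begin{theorem}[Informal statement]
Given a well-shaped $3$-complex in $\R^3$ with $n$ simplexes and an $r$-hollowing, a system in its
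$1$-Laplacian can be solved to error $\eps$ in time
$O(nr+n^{4/3}r^{2/9}\log(n/\eps)+n^2r^{-2/3})$. For $r=\Theta(n^{3/5})$ this is
$O(n^{8/5}+n^{22/15}\log(n/\eps))$.
\end{theorem}

Since $2/9<5/18$, this implies the main theorem of Ding and Zhang \cite[Theorem 3.1]{DZ23} for all
$r$ and $\eps$. We do not revisit their construction of hollowings or their extension to unions of
complexes.

The main observation is that a hollowing preconditions the \emph{shifted} up-Laplacian
$\partial_2W_2\partial_2^\top+\delta I$ equally well for all $\delta\in(0,1]$. This matrix is positive
definite, and for small $\delta$ its inverse does the work of both the up-solver and the
up-projection.

We also prove that the condition number $\kappa$ of $L$ is polynomial in $n$, which is what makes the
logarithm $\log(n/\eps)$. The proof in \cite{DZ23} runs its subroutines to accuracy about
$\eps/\kappa$ without bounding $\kappa$, and for general complexes $\kappa$ can be exponential
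\cite{BMN23}.

\subsection{Related Techniques}

The plan of eliminating the interiors of the regions and preconditioning the rest by the shells is
from \cite{KPSZ18,DZ23}. Ding and Zhang also use the dual graph of a shell's inner sphere, and they
extend gradients through their potentials in order to compare two kernels. Our
Lemma~\ref{lem:sphere} is a quantitative form of these two steps. The shift is Tikhonov
regularization. Treating gradients through potentials to get bounds independent of a shift is
standard for Maxwell's equations \cite{Hip98,HX07}. Our low-rank correction is a coarse space in the
style of \cite{Doh03}, chosen by cutting up a spanning tree as in Vaidya's preconditioners
\cite{BGHNT06}. The bound on $\kappa$ expresses the coefficients of a $2$-chain as linking numbers, an
idea found in \cite{ABGS14}.

\paragraph{Organization of the Remaining Paper}
Section~\ref{sec:prelim} collects definitions and the standard tools we cite.
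Section~\ref{sec:main} states the theorem, and Section~\ref{sec:overview} gives the algorithm and its
two lemmas. Sections~\ref{sec:up} and~\ref{sec:gap} prove the lemmas, and Section~\ref{sec:together}
deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

As in \cite{DZ23}, runtimes count exact arithmetic operations. The subroutines in
Theorems~\ref{thm:sdd} and~\ref{thm:sep} are randomized, so runtimes are in expectation.

\subsection{Background of Linear Algebra}

We write $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{x}_A=(x^\top Ax)^{1/2}$, and
$A\pleq B$ if $B-A$ is positive semidefinite. For positive definite $A$, an \emph{$\eta$-solution} of
$Ax=v$ is a vector $x$ with $\norm{x-A^{-1}v}_A\le\eta\norm{A^{-1}v}_A$. We always take
$0<\eta\le1/2$.

For a partition $F\cup C$ of the indices of $A$, the \emph{Schur complement} onto $C$ is
$S=A_{CC}-A_{CF}A_{FF}^{-1}A_{FC}$. It satisfies $\norm{x_C}_S=\min_{x_F}\norm{(x_F,x_C)}_A$.

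\begin{fact}[Block elimination]\label{fact:block}
An $\eta$-solution of $Ax=v$ is obtained by taking an $\eta$-solution $x_C$ of
$Sx_C=v_C-A_{CF}A_{FF}^{-1}v_F$ and setting $x_F=A_{FF}^{-1}(v_F-A_{FC}x_C)$.
\end{fact}

\begin{proof}
Let $x^*=A^{-1}v$ and $e=x-x^*$. Then $A_{FF}e_F+A_{FC}e_C=0$, so
$\norm{e}_A=\norm{e_C}_S\le\eta\norm{x_C^*}_S\le\eta\norm{x^*}_A$.
\end{proof}

We use the Woodbury identity, valid for positive definite $A$ and $W$:
\begin{equation}\label{eq:woodbury}
(A+ZWZ^\top)^{-1}=A^{-1}-A^{-1}Z\,(W^{-1}+Z^\top A^{-1}Z)^{-1}Z^\top A^{-1}.
\end{equation}
We also use four standard algorithms, all of which underlie \cite{DZ23} as well.

\begin{theorem}[Preconditioned Conjugate Gradient \cite{Axe85}]\label{thm:pcg}
Let $S,P$ be positive definite with $aP\pleq S\pleq bP$, where $a>0$. An $\eta$-solution of $Sx=v$ can
be found in $O(\sqrt{b/a}\,\log(1/\eta))$ iterations, each consisting of a product with $S$, a solve
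in $P$, and $O(1)$ vector operations.
\end{theorem}

\begin{theorem}[Graph Laplacian solver \cite{KMP11}]\label{thm:sdd}
Let $G$ be a graph Laplacian plus a positive diagonal matrix, with $\nu$ nonzeros. An $\eta$-solution
of $Gx=v$ can be found in time $O(\nu\log^2\nu\,\log(1/\eta))$.
\end{theorem}

A \emph{small separator} of a graph on $\nu$ vertices is a set of $O(\nu^{2/3})$ vertices whose
removal leaves two sets of at most $5\nu/6$ vertices with no edge between them. The
\emph{$\alpha$-overlap graph} of a family of disjoint balls joins two balls if each of them, dilated by
$\alpha$ about its center, meets the other.

\begin{theorem}[Geometric separators \cite{MTTV98}]\label{thm:sep}
For constant $\alpha$, the $\alpha$-overlap graph of disjoint balls in $\R^3$ has a small separator,
which can be found in linear time.
\end{theorem}

\begin{theorem}[Nested Dissection \cite{LRT79}]\label{thm:nd}
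Let $A$ be a $\nu\times\nu$ positive definite matrix. Suppose that a small separator can be found in
linear time in every subgraph of the graph of nonzeros of $A$. Then, after a permutation, $A$ has a
Cholesky factor with $O(\nu^{4/3})$ nonzeros, computable in time $O(\nu^2)$.
\end{theorem}

\subsection{Background of Topology}

Let $\calK$ be a simplicial complex with $n$ simplexes, linearly embedded in $\R^3$. We assume that
$\calK$ is a \emph{pure} $3$-complex, meaning that every simplex is a face of a tetrahedron. We also
assume that its simplexes are \emph{stable}: weights are $\Theta(1)$, and for each tetrahedron the
radii of the smallest enclosing ball and the inscribed ball have ratio $O(1)$.

The boundary operator $\partial_j$ maps an oriented $j$-simplex to the signed sum of its
$(j-1)$-faces, and $\partial_1\partial_2=0$. A second subscript, as in $\partial_{2,\calX}$, refers to
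a subcomplex $\calX$. A stable tetrahedron occupies a solid angle $\Omega(1)$ at each of its vertices,
so each vertex lies in $O(1)$ simplexes \cite{MT90}. Hence $L$ and the boundary operators of all
subcomplexes have norm $O(1)$.

\paragraph{$r$-Hollowings}
An $r$-hollowing \cite[Definition 2.9]{DZ23} divides $\calK$ into $O(n/r)$ regions of $O(r)$
simplexes. Each region consists of a triangulated spherical shell with $O(r^{2/3})$ simplexes and the
\emph{interior} that the shell encloses. Only shell simplexes are shared between regions. Let $\calT$
be the union of the shells, and let $\calI_i$ and $\Sigma_i$ be the interior and the inner sphere of
the $i$th region. As in \cite[Section 6.2.1]{DZ23}, $\calI_i$ is attached to $\calT$ along $\Sigma_i$,
and different inner spheres share no edge. We need only the following consequences.

\begin{definition}[Weak $r$-hollowing]\label{def:hollow}
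Let $1\le r\le n$. A \emph{weak $r$-hollowing} of $\calK$ consists of a subcomplex $\calT$ with
$O(nr^{-1/3})$ simplexes, a partition of the other simplexes into $O(n/r)$ sets $\calI_i$ of size
$O(r)$, and triangulated $2$-spheres $\Sigma_i\subseteq\calT$ with $O(r^{2/3})$ simplexes each, such
that
\begin{enumerate}
\item each $\calX_i=\calI_i\cup\Sigma_i$ is a subcomplex, and
\item each edge lies on $O(1)$ of the spheres.
\end{enumerate}
\end{definition}

An $r$-hollowing also has bounds on the diameters and widths of the shells and on the number of
exterior simplexes. We use none of these.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\calK$ be a pure $3$-complex in $\R^3$ with $n$ stable simplexes, given with a weak
$r$-hollowing (for instance, an $r$-hollowing). Let $L$ be its $1$-Laplacian and $\Pi$ the orthogonal
projection onto $\im(L)$. For every $b$ and $\eps\in(0,1)$, a vector $\tilde x$ with
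\[
\norm{L\tilde x-\Pi b}\le\eps\norm{\Pi b}
\]
can be computed in time $O\big(nr+n^{4/3}r^{2/9}\log(n/\eps)+n^2r^{-2/3}\big)$.
\end{theorem}

For $\eps\ge1$ the zero vector meets the error bound.

\section{Algorithm Overview}\label{sec:overview}

For $\delta\in(0,1]$, define the positive definite matrices
\[
A=\partial_2W_2\partial_2^\top+\delta I,\qquad
G=\partial_1\partial_1^\top+\delta W_0^{-1},\qquad
R=(L+\delta I)^{-1}.
\]
We have $L+\delta I=A+\partial_1^\top W_0\partial_1$. Also $\partial_2^\top\partial_1^\top=0$, so
$A^{-1}\partial_1^\top=\delta^{-1}\partial_1^\top$. Equation \eqref{eq:woodbury} therefore gives
\begin{equation}\label{eq:R}
R=A^{-1}-\delta^{-1}\partial_1^\top G^{-1}\partial_1 .
\end{equation}
Theorem~\ref{thm:sdd} handles $G$, and our first lemma handles $A$.

\begin{lemma}[Shifted up-Laplacian solver]\label{lem:up}
Under the assumptions of Theorem~\ref{thm:main}, an $\eta$-solution of $Ax=v$ can be computed in time
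$O\big(nr+n^{4/3}r^{2/9}\log(1/\eta)+n^2r^{-2/3}\big)$, uniformly in $\delta\in(0,1]$.
\end{lemma}

The algorithm approximates $R^2Lb$. The factor $L$ removes the component of $b$ in the kernel
exactly, and $R^2L$ is close to the pseudo-inverse of $L$ once $\delta$ is far below every nonzero
eigenvalue. By our second lemma, $\delta=\eps/\mathrm{poly}(n)$ is small enough.

\begin{lemma}[Spectral gap]\label{lem:gap}
Every nonzero eigenvalue of $L$ is at least $\lambda_0=c_0n^{-8}$, where the constant $c_0\in(0,1]$
depends only on the lower bound for the weights.
\end{lemma}

\begin{algorithm}[ht]
\caption{\textsc{ShiftedSolver}$(\calK,b,\eps)$}\label{alg:main}
$\delta\leftarrow\eps\lambda_0/4$ and $\eta\leftarrow c\,\eps\delta^3$, for a small constant $c>0$\;
$v_0\leftarrow Lb$\;
\For{$j=1,2$}{
$v_j\leftarrow$ the approximation of $Rv_{j-1}$ given by Equation \eqref{eq:R}, using $\eta$-solutions
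in $A$ and $G$\;
}
\Return $\tilde x=v_2$\;
\end{algorithm}

\section{Solver for the Shifted Up-Laplacian}\label{sec:up}

In this section we prove Lemma~\ref{lem:up}. Set
\[
m=r^{2/3},\qquad N=nr^{-1/3},\qquad \ell=N^{1/3},\qquad s=\min\{m,\ell\}.
\]
Thus each sphere has size $O(m)$, the complex $\calT$ has size $O(N)$, and there are $O(N/m)$ regions.
For a subcomplex $\calX$, let $A_\calX$ be its shifted up-Laplacian:
\begin{equation}\label{eq:form}
x^\top A_\calX x=\sum_{\text{triangles }\tau\in\calX}W_2[\tau,\tau]\,(\partial_2^\top x)[\tau]^2
+\delta\sum_{\text{edges }e\in\calX}x[e]^2 .
\end{equation}
Matrices are padded with zeros when we add or compare them.

\subsection{Eliminating the Interiors}

\begin{lemma}\label{lem:nd}
Let $M$ be a $\nu\times\nu$ principal submatrix of some $A_\calX$. After $O(\nu^2)$ preprocessing,
each system in $M$ can be solved exactly in time $O(\nu^{4/3})$.
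\end{lemma}

\begin{proof}
The inradius and the six edge lengths of a stable tetrahedron agree up to constant factors. Inside
each tetrahedron, place six disjoint balls with a seventh of its inradius, one for each of its edges.
For each edge $e$ of $\calK$, keep one of its balls. The kept balls are disjoint, and the ball of $e$
has radius $\Theta(|e|)$ and lies within distance $O(|e|)$ of $e$.

If $M[e,e']\ne0$, then $e$ and $e'$ lie in a common triangle, hence in a common tetrahedron, so
$|e|=\Theta(|e'|)$. Their balls are therefore adjacent in the $\alpha$-overlap graph for a constant
$\alpha$. This holds for any subset of the edges, so Theorems~\ref{thm:sep} and~\ref{thm:nd} apply.
\end{proof}

Let $C$ be the set of edges of $\calT$ and $F$ the set of remaining edges. Let $S$ be the Schur
complement of $A$ onto $C$. For each region, let $B_i=A_{\Sigma_i}$, and let $H_i$ be the Schur
complement of $A_{\calX_i}$ onto the edges of $\Sigma_i$. Grouping the terms of \eqref{eq:form} gives
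$A=A_\calT+\sum_i(A_{\calX_i}-B_i)$. The edges of $\calI_i$ occur only in the $i$th term of the sum.
So $A_{FF}$ is block diagonal, and we can minimize over each interior separately. This gives the first
of the relations
\begin{equation}\label{eq:S}
S=A_\calT+\sum_i(H_i-B_i),\qquad B_i\pleq H_i,\qquad \sum_iB_i\pleq O(1)\,A_\calT .
\end{equation}
The other two hold because the terms of \eqref{eq:form} are nonnegative and each edge lies on $O(1)$
spheres.

\subsection{Preconditioning the Schur Complement}

We show that $H_i$ is at most $O(s^2)B_i$ on a subspace of small codimension. We then keep $H_i$
exactly in the few remaining directions.

\begin{claim}\label{clm:mark}
In a connected graph with $\nu=O(m)$ vertices and bounded degree, one can mark at most $1+\nu/\ell$
vertices in linear time so that every function $f$ vanishing at the marks satisfies
\[
\norm{f}^2\le O(s^2)\sum_{\text{edges }uv}(f[u]-f[v])^2 .
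\]
\end{claim}

\begin{proof}
Root a spanning tree. While at least $\ell$ vertices remain, cut off a minimal rooted subtree with at
least $\ell$ vertices. It has $O(\ell)$ vertices because degrees are bounded. Together with the
remainder, this gives at most $1+\nu/\ell$ connected parts, each of size $O(s)$. Mark one vertex in
each part. By Cauchy--Schwarz along a path to the mark, $f[v]^2$ is at most $O(s)$ times the sum of
squared differences within the part of $v$. Now sum over $v$.
\end{proof}

\begin{lemma}[Extension from a sphere]\label{lem:sphere}
For each $i$, one can compute in time $O(m^2)$ a basis of a subspace $\calY_i$ of the vectors on the
edges of $\Sigma_i$ such that $\calY_i$ has codimension $O(m/\ell)$ and
\[
\norm{y}_{H_i}\le O(s)\norm{y}_{B_i}\qquad\text{for all }y\in\calY_i .
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Orient the triangles of $\Sigma$ coherently, which does not change
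\eqref{eq:form}. Then $\partial_{1,\Sigma}^\top$ takes differences along the edges of the graph of
$\Sigma$, and $\partial_{2,\Sigma}$ takes differences along the edges of its dual graph. Apply
Claim~\ref{clm:mark} to both graphs, and let $\calY$ consist of the vectors
\[
y=u+w,\qquad u=\partial_{1,\Sigma}^\top f,\qquad w=\partial_{2,\Sigma}\,g,
\]
where $f$ vanishes at the marked vertices and $g$ vanishes at the marked triangles. We have
$u\perp w$, $\norm{f}\le O(s)\norm{u}$, and $\norm{g}\le O(s)\norm{w}$. In particular the map
$(f,g)\mapsto y$ is injective, so the unmarked vertices and triangles give a basis of $\calY$. If
$\Sigma$ has $n_0$ vertices and $n_2$ triangles, then it has $n_0+n_2-2$ edges by Euler's formula, and
at most $2+(n_0+n_2)/\ell$ marks. So the codimension is at most $(n_0+n_2)/\ell$.

Since $u\perp w$, we have
$\norm{w}^2=w^\top y=g^\top\partial_{2,\Sigma}^\top y\le O(s)\norm{w}\,\|\partial_{2,\Sigma}^\top y\|$
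and $\norm{u}\le\norm{y}$. Hence
\begin{equation}\label{eq:poincare}
\norm{w}\le O(s)\,\|\partial_{2,\Sigma}^\top y\|,\qquad \norm{f}\le O(s)\norm{y}.
\end{equation}
Extend $f$ and $w$ by zero to $\hat f$ and $\hat w$ on $\calX$, and set
$\hat y=\partial_{1,\calX}^\top\hat f+\hat w$. Then $\hat y$ agrees with $y$ on $\Sigma$, and
$\partial_{2,\calX}^\top\hat y=\partial_{2,\calX}^\top\hat w$. The boundary operators have norm $O(1)$
and $\delta\le1$, so
\[
\norm{y}_H^2\le\norm{\hat y}_{A_\calX}^2
=O\big(\norm{w}^2+\delta\norm{f}^2\big)
\overset{\eqref{eq:poincare}}{\le}
O(s^2)\big(\|\partial_{2,\Sigma}^\top y\|^2+\delta\norm{y}^2\big)
=O(s^2)\norm{y}_B^2 .\qedhere
\]
\end{proof}

Let the columns of $Y_i$ be this basis, and define
\[
D_i=H_i-H_iY_i(Y_i^\top H_iY_i)^{-1}Y_i^\top H_i,\qquad P=A_\calT+\sum_iD_i .
\]

\begin{lemma}[Spectral bounds]\label{lem:precond}
Each $D_i$ is positive semidefinite of rank $O(m/\ell)$, and $\Omega(1)\,P\pleq S\pleq O(s^2)\,P$.
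\end{lemma}

\begin{proof}
Write a vector on the edges of $\Sigma_i$ as $x=y+z$, where $y$ is the $H_i$-orthogonal projection of
$x$ onto $\calY_i$. Then $x^\top D_ix=\norm{z}_{H_i}^2$. So $0\pleq D_i\pleq H_i$, and the kernel of
$D_i$ is $\calY_i$, which gives the rank. By Lemma~\ref{lem:sphere} and $B_i\pleq H_i$,
\[
\norm{y}_{H_i}\le O(s)\norm{x-z}_{B_i}\le O(s)\big(\norm{x}_{B_i}+\norm{z}_{H_i}\big).
\]
As $\norm{x}_{H_i}^2=\norm{y}_{H_i}^2+\norm{z}_{H_i}^2$, it follows that $H_i\pleq O(s^2)(B_i+D_i)$.
Summing over $i$ and using \eqref{eq:S}, which also gives $A_\calT\pleq S$, we obtain
\[
S\pleq A_\calT+\sum_iH_i\pleq O(s^2)\,P,\qquad
P\pleq A_\calT+\sum_iH_i=S+\sum_iB_i\pleq O(1)\,S.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:up}}

We apply Fact~\ref{fact:block}, solving the system in $S$ by Theorem~\ref{thm:pcg} with
preconditioner $P$. It remains to count operations.

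\paragraph{Preprocessing the regions}
In each region, we factor the block of $A_{FF}$ by Lemma~\ref{lem:nd} and compute $H_i$ with $O(m)$
solves. We then compute $D_i$ and a factorization $D_i=Z_iZ_i^\top$ with $\mathrm{rank}(D_i)$ columns
by dense elimination. This costs $O(r^2+mr^{4/3}+m^3)=O(r^2)$ per region, and $O(nr)$ in total. The two
solves in $A_{FF}$ required by Fact~\ref{fact:block} are within this bound.

\paragraph{Preprocessing the preconditioner}
Concatenating the $Z_i$ gives $P=A_\calT+ZZ^\top$, where $Z$ has
$q=O(N/m)\cdot O(m/\ell)=O(N^{2/3})$ columns with $O(m)$ nonzeros each. We factor $A_\calT$ by
Lemma~\ref{lem:nd}, form $I+Z^\top A_\calT^{-1}Z$ one column at a time, and invert it. This costs
\[
O\big(N^2+q(N^{4/3}+qm)+q^3\big)=O\big(N^2+mN^{4/3}\big).
\]

\paragraph{Iterations}
A product with $S$ costs $O(Nm)$ by \eqref{eq:S}. A solve in $P$ costs
$O(N^{4/3}+qm+q^2)=O(N^{4/3}+Nm)$ by \eqref{eq:woodbury}. By Lemma~\ref{lem:precond}, there are
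$O(s\log(1/\eta))$ iterations. Since $s\le m$ and $s\le N^{1/3}$, we have
$s(N^{4/3}+Nm)\le2mN^{4/3}$.

\medskip
The total is $O(nr+N^2+mN^{4/3}\log(1/\eta))$, where $N^2=n^2r^{-2/3}$ and
$mN^{4/3}=n^{4/3}r^{2/9}$.\qed

\section{The Spectral Gap}\label{sec:gap}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
We show that for $j=1,2$, every $z\in\im(\partial_j)$ has a preimage $y$ with
\begin{equation}\label{eq:fill}
\norm{y}_\infty\le O(n^3)\norm{z}_1 .
\end{equation}
Then $\norm{y}\le O(n^4)\norm{z}$, so all nonzero singular values of $\partial_1$ and $\partial_2$ are
$\Omega(n^{-4})$. The lemma follows, because $\im(L)$ is the orthogonal sum of
$\im(\partial_1^\top)$ and $\im(\partial_2)$, and
$x^\top Lx=\Omega(\norm{\partial_1x}^2+\|\partial_2^\top x\|^2)$.

For $j=1$, route $z$ along a spanning forest. Each edge carries at most $\norm{z}_1$.

For $j=2$, choose a preimage $y$ supported on linearly independent columns of $\partial_2$, and let
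$\calJ\subset\R^3$ be the union of the triangles in its support. Then $\calJ$ carries no nonzero
$2$-cycle, so $\R^3\setminus\calJ$ is connected by Alexander duality \cite[Section 3.3]{Hat02}.

The planes of these triangles cut $\R^3$ into $O(n^3)$ open convex cells. Call two cells adjacent if
their closures share a point outside $\calJ$. The resulting graph is connected because
$\R^3\setminus\calJ$ is. Points in adjacent cells are joined by two segments that avoid $\calJ$, so
points in any two cells are joined by $O(n^3)$ such segments. Given a triangle $\tau$ of $\calJ$, take
a short segment crossing $\tau$ and join its ends in this way. We obtain a closed polygon $\gamma$
with $O(n^3)$ segments that meets $\calJ$ only once, transversally in the interior of $\tau$. After a
perturbation, $\gamma$ is in general position.

Let $y'=\sum_ez[e]\,[p,e]$ be the cone over $z$ from a generic point $p$. Since $z$ is a cycle, $y'$
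has boundary $z$. So $y-y'$ is a $2$-cycle in $\R^3$, and its intersection number with $\gamma$ is
zero. The intersection number of $\gamma$ with $y$ is $\pm y[\tau]$. Its intersection number with $y'$
is at most $O(n^3)\norm{z}_1$ in absolute value, because a segment crosses each triangle $[p,e]$ at
most once. This proves \eqref{eq:fill}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:together}

We analyze Algorithm~\ref{alg:main}. Let $x^*=R^2Lb$, so that $Lx^*=(LR)^2\Pi b$. By
Lemma~\ref{lem:gap}, each nonzero eigenvalue $\lambda$ of $L$ satisfies
\[
0\le1-\Big(\frac{\lambda}{\lambda+\delta}\Big)^2\le\frac{2\delta}{\lambda_0}=\frac{\eps}{2}.
\]
Hence $\norm{Lx^*-\Pi b}\le\frac\eps2\norm{\Pi b}$.

All eigenvalues of $A$ and $G$ are $\Omega(\delta)$, so an $\eta$-solution in either matrix has
Euclidean error $O(\eta/\delta)$ times the norm of the right-hand side. By \eqref{eq:R},
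\[
\norm{v_j-Rv_{j-1}}\le\theta\norm{v_{j-1}},\qquad\text{where }\theta=O(\eta/\delta^2)=O(c\,\eps\delta).
\]
For small $c$ we have $\theta\le1$. Since $\norm{R}\le1/\delta$, we get
$\norm{v_1}\le2\norm{v_0}/\delta$ and
\[
\norm{\tilde x-x^*}\le\norm{v_2-Rv_1}+\norm{R}\norm{v_1-Rv_0}
\le\frac{3\theta}{\delta}\norm{v_0}=O(c\,\eps)\norm{\Pi b},
\]
where the last step uses $v_0=L\Pi b$ and $\norm{L}=O(1)$. For small $c$ this gives
$\norm{L(\tilde x-x^*)}\le\frac\eps2\norm{\Pi b}$, and therefore
$\norm{L\tilde x-\Pi b}\le\eps\norm{\Pi b}$.

The algorithm solves two systems in $A$ and two in $G$, with $\log(1/\eta)=O(\log(n/\eps))$.
Lemma~\ref{lem:up} and Theorem~\ref{thm:sdd} give the stated runtime.\qed

\end{document}
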